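\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Scalar Roughness Limits the Conformal Class of Isolines in Inverse Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations of active scalars with $\theta({\bm k})=|{\bm k}|^m\psi({\bm k})$ have suggested that, for all $0<m<1$, the zero isolines in the inverse cascade are SLE$_4$ curves, regardless of the scaling exponent $h=(2-2m)/3$ of the scalar. We prove that this plateau cannot survive in the limit of a long inertial range unless zero is a singular level of the field. For any H\"older continuous function, almost every level set contains no arc of SLE$_\kappa$ with $\kappa\ge4$. For a random field with exponent $h>0$, an isoline at a regular level can be SLE$_\kappa$ only if $h\le\min\{1-\kappa/8,\,(4-\kappa)(12+\kappa)/8\kappa\}$. This gives $\kappa<3.41$ at $m=1/2$ and $\kappa\le8/3$ as $m\to0$. Neither Gaussianity nor any property of the velocity is assumed.
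\end{abstract}
\maketitle

Conformal invariance turns questions about random planar curves into questions about a single number. A conformally invariant curve with the domain Markov property is a Schramm-Loewner Evolution, SLE$_\kappa$, and the diffusivity $\kappa$ of its Brownian driving function fixes all its geometric exponents \cite{Schramm,RS,Law}. This rigidity also makes SLE a demanding hypothesis. A curve that belongs to the class must reproduce its rare configurations as well as its fractal dimension.

In turbulence the evidence for SLE is empirical. Isolines were found to be compatible with $\kappa=6$ in the Navier-Stokes inverse cascade \cite{BBCF06}, also at weak compressibility \cite{Pug}, and with $\kappa=4$ in surface quasi-geostrophic (SQG) turbulence \cite{BBCF07}. A field-theoretic explanation has been proposed in \cite{Eling}. Falkovich and Musacchio \cite{FM} studied a family of models containing both equations. They reported $\kappa=4$ throughout the range where the scalar has a positive scaling exponent $h$, and inferred that the velocity, not the scalar, selects the class. Numerical studies of Gaussian surfaces with $h>0$ and of coastlines have rejected SLE \cite{Pose,Abril}, but they do not bear on a non-Gaussian turbulent field. The only general constraint we know of is the coarea bound $D\le2-h$ on the dimension of typical isolines \cite{KHS,DCM}, which permits $\kappa=4$ whenever $h\le1/2$. Here we prove a second constraint, which comes from the narrow necks of the curve and excludes $\kappa=4$ for every $h>0$.

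The models \cite{PHS} describe a scalar advected by the velocity ${\bm u}=(\partial_y\psi,-\partial_x\psi)$,
\begin{equation}
\partial_t\theta+{\bm u}\cdot\nabla\theta=F+{\cal D},\qquad
\theta({\bm k})=|{\bm k}|^m\psi({\bm k}),
\label{model}
\end{equation}
with small-scale forcing $F$ and dissipation ${\cal D}$. The Navier-Stokes equation is $m=2$ and SQG is $m=1$. A constant inverse flux of $\int\theta\psi$ gives scalar increments of order $r^h$ with $h=(2-2m)/3$. In \cite{FM} this scaling was confirmed, with self-similar non-Gaussian distributions of increments, and the proposed classes were $\kappa=12/(4-m)$ for $m>1$ and $\kappa=4$ for $0<m<1$.

We consider $0<m<1$ and observe the field in a closed rectangle $Q$, in the limit where the forcing scale tends to zero. We use the observed scaling only as an upper bound: for all $p\ge1$,
\begin{equation}
\langle|\theta(x)-\theta(y)|^p\rangle\le C_p|x-y|^{ph},\qquad x,y\in Q.
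\label{H}
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line.

Our argument rests on one topological observable. Say that a compact set $T$ \emph{encloses} $z$ if $z$ is not in the unbounded component of $\mathbb C\setminus T$. Call $T\subset Q$ a \emph{lasso} for $z$ if it is compact and connected, touches $\partial Q$, and encloses $z$. Define
\begin{equation}
S(z)=\sup_{T}\,\min_{T}\theta ,
\end{equation}
where the supremum is over lassos for $z$. If $\theta$ is a landscape being flooded, $S(z)$ is the highest water level at which land connected to $\partial Q$ still encloses $z$.

Any two lassos for $z$ intersect. Indeed, suppose $T_1$ and $T_2$ are disjoint, and let $\hat T_i$ be the connected set of points enclosed by $T_i$. Since $T_2$ is connected and touches $\partial Q$, it lies in the unbounded component of $\mathbb C\setminus T_1$, so it misses $\hat T_1$. Then $\hat T_1$ is connected, misses $T_2$ and touches $\partial Q$, so it misses $\hat T_2$. But both sets contain $z$. It follows that for \emph{every} lasso
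\begin{equation}
\min_T\theta\le S(z)\le\max_T\theta .
\label{minmax}
\end{equation}
Now let $\Gamma$ be a connected compact piece of the isoline $\theta=a$ that reaches $\partial Q$. Suppose that attaching a connected compact ``bridge'' $\beta\subset Q$ of diameter at most $\epsilon$ makes it a lasso for $z$. Then (\ref{minmax}) gives
\begin{equation}
|S(z)-a|\le\omega(\epsilon):=\max_{|x-y|\le\epsilon}|\theta(x)-\theta(y)| .
\label{key}
\end{equation}
Only levels close to one special value can therefore almost close around $z$. This is a quantitative relative of Moore's triod theorem \cite{Moore}, which was applied to level sets of Lipschitz functions in \cite{ABC}.

We call zero a \emph{regular level}, with exponent $\nu>0$, if for all $z\in Q$ and $\delta>0$
\begin{equation}
P(|\theta(z)|\le\delta)\le C\delta^\nu,\quad P(|S(z)|\le\delta)\le C_z\delta^\nu .
\label{R}
\end{equation}
Bounded probability densities give $\nu=1$. Adding a constant to $\theta$ adds the same constant to $S$. Hence (\ref{R}) holds with $\nu=1$ for $\theta-A$ whenever the level $A$ is independent of $\theta$ and has a bounded density, however narrow. In particular it holds for the zero level of (\ref{model}) if the spatial mean of $\theta$, which does not affect the velocity, has such a distribution. An arbitrarily weak independent Gaussian forcing of the mode ${\bm k}=0$, balanced by friction, achieves this. When the mean is pinned exactly to zero, (\ref{R}) is an assumption.

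Our results involve the exponent
\begin{equation}
\mu(\kappa)=\frac{(4-\kappa)(12+\kappa)}{8\kappa}.
\end{equation}

\emph{Theorem 1.} Let the continuous random field $\theta$ satisfy (\ref{H}) and (\ref{R}) with $h,\nu>0$. Suppose it vanishes on a curve $x_0+\gamma$, where $\gamma$ is chordal SLE$_\kappa$ stopped on reaching distance $R$ from the origin. Here $x_0$ is a possibly random point on the lower side of $Q$, and the upper half-disc of radius $R$ about $x_0$ lies in $Q$. Then $\kappa<4$ and
\begin{equation}
\nu h\le\min\{1-\kappa/8,\ \mu(\kappa)\}.
\label{main}
\end{equation}

The hypotheses survive conditioning on an event of positive probability, such as the existence of a long enough isoline. For $\nu=1$ and $h=(2-2m)/3$, (\ref{main}) reads
\begin{equation}
\kappa\le
\begin{cases}
\frac43\big[\sqrt{(5-2m)^2+27}-5+2m\big],&\frac1{16}\le m<1,\\[3pt]
\frac83(1+2m),&0<m\le\frac1{16}.
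\end{cases}
\label{bound}
\end{equation}
The second line is the coarea bound. The first is new: at $m=1/2$ it gives $\kappa<3.41$, where the coarea bound gives $16/3$.

The next statement involves no statistics of the field at all.

\emph{Theorem 2.} Let $0<\alpha\le1$ and $\alpha>2\mu(\kappa)$, which is automatic for $\kappa\ge4$. There is a set ${\cal C}$ of curves, of full SLE$_\kappa$ probability, with the following property. For every $\alpha$-H\"older function $\theta$ on a planar domain and Lebesgue-almost every $a$, the level set $\theta=a$ contains no conformal image of a nondegenerate arc of a curve in ${\cal C}$.

Arcs here are taken in the open upper half-plane $\mathbb H$, and the map need only be conformal near the arc. Theorem 2 thus excludes, at almost every level, any law that is locally absolutely continuous with respect to SLE$_4$. It also tolerates intermittency. By Kolmogorov's criterion, a single structure function bounded by $Cr^{\zeta}$ with $\zeta>2$ makes the field H\"older continuous.

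Both theorems follow from (\ref{key}) once we know how often SLE forms a neck. Stop $\gamma$ at distance $R$ and let $\Omega=\{|z|\le R,\ {\rm Im}\,z\ge r\}$. Let $w$ be the infimum of the diameters of bridges $\beta\subset\Omega$ that meet $\gamma$ and are such that $\gamma\cup\beta$ encloses a disc of radius $r$ contained in $\Omega$. Set $w=\infty$ if there is no such bridge.

\emph{Proposition.} Let $\kappa\le4$ and $q>\mu(\kappa)$. For every $R$ there is $r>0$ such that $\langle w^{-q}\rangle=\infty$.

The number $2+\mu(\kappa)$ is the four-arm exponent of SLE \cite{Wu,GNQ}, and SLE$_4$ is known to have very tight bottlenecks \cite{KMS}. We need a neck that occurs somewhere on the curve and shuts in a macroscopic disc, so we give a direct proof. By scaling it suffices to treat one value of $R$.

Let $\partial_tg_t=2/(g_t-\xi_t)$ with $\xi_t=\sqrt\kappa B_t$, and put $f_t(z)=g_t^{-1}(z+\xi_t)$. After a fixed time $t_0$ the curve is $f_{t_0}(\tilde\gamma)$, where $\tilde\gamma$ is an independent SLE$_\kappa$. We use the following standard facts \cite{RS,Law}. The curve is simple for $\kappa\le4$. The map $f_t$ is continuous up to the real axis. The hull at time $t$ has radius at most $4\max(\sqrt t,\sup_{[0,t]}|\xi|)$. Finally, with $y={\rm Im}\,z$,
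\begin{equation}
{\rm Im}f_t(z)\ge y,\quad
\frac{y}{\sqrt{y^2+4t}}\le|f_t'(z)|\le\frac{\sqrt{y^2+4t}}{y}.
\label{dist}
\end{equation}
The proof has three steps. We bring $\tilde\gamma$ close to the real axis, show that this creates a neck, and average over the past.

\emph{First step.} Write $B(x,\delta)$ for the closed upper half-disc about a real point $x$, and $b=8/\kappa-1\ge1$. We quote two estimates, from Theorem 1.1 of \cite{AK} and Theorem 1.1 of \cite{RZ}:
\begin{align}
&P(\tilde\gamma\text{ hits }B(x,\delta))\asymp(\delta/x)^b,\label{one}\\
&P(\tilde\gamma\text{ hits }B(x,\delta)\text{ and }B(x',\delta'))\le
C\Big(\frac{\delta\delta'}{|x-x'|}\Big)^b.\label{two}
\end{align}
The first holds for $\delta\le x/3$, and as an upper bound for all $\delta$. The second holds for $x,x'\in[\frac12,2]$ and $\delta,\delta'<\min(\frac12,|x-x'|)$.

In this step $g_t$ and $\xi_t$ refer to $\tilde\gamma$. Fix $x\in[1,2]$, and let $\tau$ be the first time that $t=L$ or $|\xi_t|=L$. Put $\Delta_t=g_t(x)-\xi_t$ and $M_t=(g_t'(x)/\Delta_t)^b$. If the curve has missed $B(x,\delta)$ up to time $\tau$, then $g_\tau$ extends by reflection to the full disc. By the Koebe growth theorem it maps $B(x,\delta/2)$ into $B(g_\tau(x),2\delta g'_\tau(x))$. Applying (\ref{one}) at times $0$ and $\tau$ gives
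\begin{equation}
P(\tilde\gamma[0,\tau]\text{ hits }B(x,\delta))\ge\delta^b\,(c-C\langle M_\tau\rangle).
\label{early}
\end{equation}

By It\^o's formula $M$ is a local martingale, familiar from \cite{SZ}. Under the measure $P^*$ weighted by $M$,
\[
d\Delta=(\kappa-6)\,dt/\Delta-\sqrt\kappa\,dB^*,
\]
so $\Delta$ reaches zero at a finite time $T$. Girsanov's theorem, applied up to $\Delta=1/n$ with $n\to\infty$, gives $\langle M_\tau\rangle=x^{-b}P^*(\tau<T)$. The equation for $\Delta$ shows that $\int_0^Tdt/\Delta$ is finite, so $\xi=x+2\int dt/\Delta-\Delta$ is bounded on $[0,T)$. Hence $\langle M_\tau\rangle\to0$ as $L\to\infty$, uniformly in $x\in[1,2]$ by scaling. We fix $L$ so that the right side of (\ref{early}) is at least $c\delta^b$.

Let $E_x$ be the event that $\tilde\gamma$ hits $B(x,\delta)$ by time $\tau$ and never hits $B(\frac12,d)$. By (\ref{two}) we can fix $d<\frac14$ so small that $P(E_x)\asymp\delta^b$ for all small $\delta$. From now on $x$ ranges over the grid $[1,2]\cap2\delta\mathbb Z$. By (\ref{two}) and $b\ge1$,
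\[
\sum_{x'}P(E_x\cap E_{x'})\le C\delta^b\ln(1/\delta).
\]
For any set $I$ of grid points, the Cauchy-Schwarz inequality then gives $P(\bigcup_{x\in I}E_x)\ge c|I|\delta^b/\ln(1/\delta)$. Take any numbers $u_x\ge0$, apply this to $I=\{x:u_x>u\}$, and integrate over $u$:
\begin{equation}
\big\langle\max_x u_x{\bf 1}_{E_x}\big\rangle\ge\frac{c\,\delta^b}{\ln(1/\delta)}\sum_xu_x .
\label{max}
\end{equation}

\emph{Second step.} Put $f=f_{t_0}$, $z_x=x+2i\delta$ and $\epsilon_x=\delta|f'(z_x)|$. Define an event for the past,
\[
G_x=\{{\rm Im}f(z_x)\ge1,\ \sup\nolimits_{[0,t_0]}|\xi|\le K\},
\]
with $t_0$ and $K$ to be chosen in the third step.

Brownian motion from $z_x$ leaves the half-annulus $\delta<|z-x|<3\delta$ through each of its two real sides with a probability $p_0>0$ independent of $\delta$. Its image under $f$ is a time-changed Brownian motion, which by Koebe's theorem starts within $4\epsilon_x$ of the boundary of $f(\mathbb H)$. By the Beurling estimate, the image travels a distance $C_0\epsilon_x$ before exiting with probability at most $CC_0^{-1/2}$. This is less than $p_0$ for a large absolute constant $C_0$. So there are paths from $z_x$ to both real sides whose images stay within $C_0\epsilon_x$ of $f(z_x)$. Their union contains a simple arc $\Lambda$ in the half-annulus that joins a real point $x_-<x$ to a real point $x_+>x$. We take $\beta=f(\Lambda)$ as the bridge.

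Suppose that $G_x$ and $E_x$ occur and that $2C_0\epsilon_x\le1$. Then ${\rm Im}\,z\ge\frac12$ on $\beta$, so $f(x_-)$ lies on the past curve. The preimage of that curve is an interval containing $0$, and therefore $f([0,x_-])\subset\gamma[0,t_0]$.

The curve $\tilde\gamma$ must meet $\Lambda$ before it reaches $B(x,\delta)$. Follow it until the first meeting, then follow $\Lambda$ to $x_-$, and return to $0$ along the real axis. This bounds a Jordan domain $J$, which contains the interior of $B(\frac12,d)$. The boundary of the bounded open set $f(J)$ lies in $\gamma[0,t_0+\tau]\cup\beta$, so that set encloses $f(J)$.

By (\ref{dist}) and Koebe's theorem, $f(J)$ contains a disc of deterministic radius about $f(\frac12+\frac{id}2)$, on which ${\rm Im}\,z\ge d/4$. The driving function is bounded by $K+L$ up to time $t_0+\tau\le t_0+L$, so the whole configuration lies within a deterministic radius. Thus, for suitable $r$ and $R$ independent of $\delta$,
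\begin{equation}
w\le2C_0\epsilon_x\quad\text{on }G_x\cap E_x\cap\{2C_0\epsilon_x\le1\}.
\label{neck}
\end{equation}

\emph{Third step.} We use the reverse-flow martingale of Rohde and Schramm \cite{RS}. Write
\[
q=\rho\,(1+\kappa/4)+\kappa\rho^2/8,\qquad\rho>0.
\]
The value $\rho_*=(4-\kappa)/\kappa$ gives $q=\mu(\kappa)$, so $\rho>\rho_*$. Let $V_t=\xi_{t_0-t}-\xi_{t_0}$, a Brownian motion of diffusivity $\kappa$, and let $Z=X+iY$ solve
\[
dZ=-2\,dt/Z-dV,\qquad Z_0=z_x .
\]
Then $Z_{t_0}=f(z_x)$, and the derivative $Z'$ with respect to the initial point satisfies $Z'_{t_0}=f'(z_x)$. It\^o's formula gives
\begin{align*}
d\ln|Z'|&=2\,{\rm Re}(Z^{-2})\,dt,\qquad d\ln Y=2|Z|^{-2}dt,\\
d\ln|Z|&=-(2+\kappa/2)\,{\rm Re}(Z^{-2})\,dt-X|Z|^{-2}dV .
\end{align*}
Since $2X^2|Z|^{-4}={\rm Re}(Z^{-2})+|Z|^{-2}$, the process
\[
N=|Z'|^{-q}\,Y^{-\kappa\rho^2/8}\,|Z|^{-\rho}
\]
obeys $dN=\rho X|Z|^{-2}N\,dV$. It is a true martingale because $|Z|\ge2\delta$. Under the measure $P^\dagger$ weighted by $N$,
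\[
dV=\frac{\kappa\rho X}{|Z|^2}dt+dV^\dagger,\qquad
dX=-\frac{\lambda X}{|Z|^2}dt-dV^\dagger,
\]
where $\lambda=2+\kappa\rho$ and $V^\dagger$ is Brownian with diffusivity $\kappa$.

The drift of $X$ points toward zero, so $|X|\le2+2\sup|V^\dagger|$. Eliminating the drift between the two equations gives $|V|\le4+4\sup|V^\dagger|$. Moreover, $\frac\lambda2Y^2-X^2-(2\lambda-\kappa)t$ is a $P^\dagger$-martingale, whence
\[
\tfrac\lambda2\langle Y_t^2\rangle^\dagger\ge(2\lambda-\kappa)t-4 .
\]
As $2\lambda>\kappa$, we can fix $t_0$ with $\langle Y_{t_0}^2\rangle^\dagger\ge2$. Since $Y_{t_0}^2\le1+4t_0$, we get $P^\dagger(Y_{t_0}\ge1)\ge1/(1+4t_0)$. Because $\sup|\xi|\le2\sup|V|$, a large $K$ now ensures $P^\dagger(G_x)\ge c$, uniformly in $x$ and $\delta$. On $G_x$ we have $|Z_{t_0}|\ge Y_{t_0}\ge1$, so
\begin{equation}
\langle|f'(z_x)|^{-q}{\bf 1}_{G_x}\rangle\ge N_0P^\dagger(G_x)\ge c\,\delta^{-\kappa\rho^2/8}.
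\label{past}
\end{equation}

Condition on the past and apply (\ref{max}) with $u_x=(2C_0\epsilon_x)^{-q}$ on $G_x\cap\{2C_0\epsilon_x\le1\}$ and $u_x=0$ otherwise. The restriction on $\epsilon_x$ lowers $u_x$ by at most $1$. There are of order $1/\delta$ grid points, so (\ref{neck}) and (\ref{past}) give, for small $\delta$,
\[
\langle w^{-q}\rangle\ge\frac{c\,\delta^{\,b-1-q-\kappa\rho^2/8}}{\ln(1/\delta)}
=\frac{c\,\delta^{-(\rho-\rho_*)(2+\kappa\rho/4)}}{\ln(1/\delta)} .
\]
Letting $\delta\to0$ proves the Proposition.

For $\kappa>4$ no bridge is needed, since almost surely every arc $\gamma[s,s']$ encloses a disc. To see this, use the strict growth of the hulls to choose a rational $t\in(s,s')$ with $\gamma(t)\notin\gamma[0,s]\cup\mathbb R$. Then $f_t$ maps a real neighborhood of $0$ into $\gamma[s,t]$. The hull of the future curve $\tilde\gamma$ has nonempty interior at every positive time, by \cite{RS} and scaling. At a small time, $f_t$ maps this interior to a bounded open set whose boundary lies in $\gamma[s,s']$.

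We can now prove Theorem 1. If $\kappa>4$, the last observation and (\ref{key}) give $S(z)=0$ with positive probability for some rational $z$, contrary to (\ref{R}). So let $\kappa\le4$ and fix $\alpha<h$. By (\ref{H}) and Kolmogorov's criterion, $P(\omega(\epsilon)>\epsilon^\alpha)$ vanishes faster than any power of $\epsilon$.

Cover $Q$ by squares of diameter $\epsilon$. If a square meets the curve, then $|\theta|\le\omega(\epsilon)$ at its center. By (\ref{R}) the mean number of such squares is $O(\epsilon^{\nu\alpha-2})$, so the curve has dimension at most $2-\nu\alpha$. Its dimension is $1+\kappa/8$ \cite{Bef}, which gives the first bound in (\ref{main}).

For the second bound, note that every disc of radius $r$ contains a point of the lattice $r\mathbb Z^2$. If $w<\epsilon$, the curve and its bridge form a lasso for one of the finitely many lattice points in $Q$. Hence, by (\ref{key}) and (\ref{R}),
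\[
P(w<\epsilon)\le\sum_zP\big(|S(z)|\le\omega(\epsilon)\big)=O(\epsilon^{\nu\alpha}).
\]
Thus $\langle w^{-q}\rangle$ is finite for every $r$ and every $0<q<\nu\alpha$, and the Proposition forces $\mu(\kappa)\ge\nu\alpha$. Letting $\alpha\to h$ gives (\ref{main}). Since $\mu(4)=0$, it also gives $\kappa<4$. This proves Theorem 1.

The theorem needs only the kind of convergence that is tested numerically. Let $\theta_n$ be fields with forcing scales tending to zero, obeying (\ref{H}) and (\ref{R}) with uniform constants. Let $\gamma_n$ be Loewner curves that follow zero isolines of $\theta_n$ wherever they are off the real axis, and suppose their driving functions converge in law, uniformly on a time interval, to $\sqrt\kappa B$. By tightness and Skorokhod's representation, we may assume that fields, starting points and driving functions converge almost surely along a subsequence. Conditions (\ref{H}) and (\ref{R}) pass to the limit, because $S$ is continuous in the uniform norm of $\theta$. The Loewner maps $f_{n,t}$ converge to $f_t$, and Koebe's theorem places a point of $\gamma_n\cup\mathbb R$ within $2y|f_{n,t}'(iy)|$ of $f_{n,t}(iy)$. Letting $n\to\infty$ and then $y\to0$ shows that the limiting field vanishes on the limiting SLE curve, so Theorem 1 applies.

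To prove Theorem 2, first let $\kappa\le4$ and choose $\mu(\kappa)<q<q_1<q_2<\alpha/2$. By the Proposition there is a sequence $\epsilon_n\le2^{-n}$ with $P(w<\epsilon_n)\ge\epsilon_n^{q_1}$. Fix rationals $0<s<t$ and divide $[s,t]$ into $k_n=\lceil\epsilon_n^{-q_2}\rceil$ equal intervals. The increments of $\xi$ on these intervals generate independent SLE curves. Each runs long enough to reach the radius $\ell R$, for a scale $\ell\asymp k_n^{-1/2}$.

With probability at least $1-(1-\epsilon_n^{q_1})^{k_n}$, which tends to $1$, one of these curves has a bridge of diameter less than $\ell\epsilon_n$ that shuts in a disc of radius $\ell r$. Both lie in the region ${\rm Im}\,z\ge\ell r$. There, by (\ref{dist}), the map back to the original curve has derivative between $c\ell$ and $C/\ell$. Almost surely, therefore, for infinitely many $n$:
\begin{quote}
$(*)$ the arc $\gamma[s,t]$, with an attached bridge of diameter at most $C\epsilon_n$, encloses a disc of radius $c\,\epsilon_n^{q_2}$.
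\end{quote}
Let ${\cal C}$ be the set of curves for which this holds for all rational $s<t$, with $c$ and $C$ depending on $s,t$.

Suppose the level set $\theta=a$ contains the image of an arc of such a curve under a conformal map $\phi$. Choose a short subarc $\gamma[s,t]$ inside a disc on which $\phi$ is conformal and bi-Lipschitz. Choose it so that $\phi(\gamma[s,t])$ lies in the interior of a square $Q$ with rational vertices, contained in the domain of $\theta$, which does not contain the whole image arc. Then $\phi(\gamma[s,t])$ is joined to $\partial Q$ within the level set, and $(*)$ persists under $\phi$ with other constants.

By (\ref{key}), there is an integer $j$ such that, for infinitely many $n$, the level $a$ lies within $j\epsilon_n^\alpha$ of $S(z)$ for some $z\in Q$ in the lattice of mesh $\epsilon_n^{q_2}/j$. For given $Q$, $j$ and $n$ these levels form a set of measure $O(\epsilon_n^{\alpha-2q_2})$, which is summable in $n$. The Borel-Cantelli lemma and a countable union over $Q$ and $j$ complete this case.

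For $\kappa>4$, let ${\cal C}$ consist of the curves all of whose arcs enclose a disc. The same construction gives $a=S(z)$ for a rational square and a rational point, which leaves only countably many levels. This proves Theorem 2.

These results have a simple physical reading. A neck of an isoline marks a saddle of the field, and closing a neck of width $\epsilon$ takes a change of level of at most about $\epsilon^h$. A regular level thus has such a neck with probability at most about $\epsilon^h$, while SLE$_4$ has one with a probability that exceeds every power of $\epsilon$ along a sequence of scales. The velocity does not enter this comparison, so no Lagrangian mechanism can remove the conflict. The same bound (\ref{bound}), with $|m|$ in place of $m$, holds for regular streamlines at $-1<m<0$, where $\psi$ has exponent $(2+2m)/3$.

We have not derived (\ref{H}) or (\ref{R}) from (\ref{model}), and we do not prove that the isolines are SLE for any $\kappa$. Neither hypothesis can simply be dropped. The Gaussian free field, with $h=0$, has SLE$_4$ level lines \cite{SS}, and the distance from a given SLE$_4$ curve is a Lipschitz function vanishing on it. Our theorems concern the scaling limit and do not contradict an effective value $\kappa\approx4$ over the at most two decades available in \cite{FM}. They leave three alternatives for $0<m<1$: that value is a finite-range effect, or the scaling (\ref{H}) fails, or the distribution of $S(z)$ violates every power bound at zero. The last can be checked directly in simulations.

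We prove nothing for $m\ge1$, and add only a heuristic remark. The equality $\mu(\kappa)=h$ is the Weinrib-Halperin relation of correlated percolation \cite{WH}, written in terms of the four-arm exponent. Its solution is the first line of (\ref{bound}). Continued beyond $m=1$, it is tangent there to the branch $12/(4-m)$ of \cite{FM}. It gives $4.76$ instead of $4.8$ at $m=3/2$, and $5.72$ instead of $6$ at $m=2$. The reported values for $m\ge1$ are therefore close to a smooth curve determined by the scalar exponent alone.

Isolines at different levels must fit together without crossing, and this alone restricts their possible conformal class. Whether an inverse cascade with $h>0$ realizes any of the classes that remain is an open question.

\end{document}
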